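\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cFe}{\cF_{\emptyset}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\HK}{\operatorname{HK}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\vac}{\mathbf{o}}
\newcommand{\cls}[1]{\langle #1\rangle}
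\newcommand{\nb}[1]{$\mathrm{Nil}_{#1}$--$\mathrm{Bohr}_0$}

\begin{document}

\title[Nil--Bohr sets and sums with gaps]{The intersection of a Nil--Bohr set with a set of sums with gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all positive integers $d,k,l$ for which the intersection of a \nb{d} set with an $\SG_k$ set is always an $\SG_l$ set. The condition is $k\geq l$ for $d=1$, and $k\geq l+\max(d-1,3)$ for $d\geq 2$. This replaces the loss $4d$ in Konieczny's recurrence theorem with the optimal one. In particular, for $d\geq 4$ the intersection of a \nb{d} set with an $\SG_d$ set, which Cao and Zhao proved to be non-empty, contains all positive differences of an infinite set.
\end{abstract}

\maketitle

\section{Introduction}

Host and Kra \cite{HK} asked whether every $d$-step nilrotation is recurrent along the sums $\sum_{i\in\alpha}n_i$, where $(n_i)$ is an arbitrary sequence and the finite set $\alpha$ has gaps at most $d$. Konieczny \cite{Kon} proved this with gaps at most $4d$, and Cao and Zhao \cite{CZ} recently answered the question itself. Konieczny's theorem has a stronger form, in which sums with gaps at most $k$ are shown to contain whole configurations of return times with gaps at most $k-4d$. Here we determine exactly how much of the parameter $k$ has to be given up.

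Let $\cF$ be the family of finite non-empty subsets of $\NN$. Let $\cS_k\subseteq\cF$ consist of the sets in which consecutive elements differ by at most $k$. We write $n_\alpha=\sum_{i\in\alpha}n_i$ and $\alpha_\beta=\bigcup_{j\in\beta}\alpha_j$. A sequence $(\alpha_j)_{j=1}^\infty$ of pairwise disjoint members of $\cF$ is \emph{$(l,k)$-admissible} if $\alpha_\beta\in\cS_k$ for all $\beta\in\cS_l$. Put
\[
\delta(1)=0,\qquad \delta(2)=\delta(3)=3,\qquad \delta(d)=d-1\quad(d\geq4).
\]

\begin{mainthm}\label{thm:A}
Let $d,l\geq1$ and $k\geq l+\delta(d)$. Let $\Gamma$ be a discrete cocompact subgroup of a $d$-step nilpotent Lie group $G$, let $g\in G$, and let $U\subseteq G/\Gamma$ be an open set containing $e\Gamma$. Then for any sequence $(n_i)_{i=1}^\infty$ of positive integers there is an $(l,k)$-admissible sequence $(\alpha_j)$ such that
\[
g^{n_{\alpha_\beta}}\Gamma\in U\qquad\text{for all }\beta\in\cF.
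\]
\end{mainthm}

The bound cannot be lowered for any pair $(d,l)$, and monomials suffice to show this.

\begin{mainthm}\label{thm:B}
Let $d,l\geq1$ and $0\leq k<l+\delta(d)$. There are $m\geq 1$, $\theta\in\TT^m$ and a sequence $(n_i)$ of positive integers such that
\[
\{n_\alpha:\alpha\in\cS_k,\ \|n_\alpha^d\theta\|<1/8\}
\]
contains no set of the form $\{n'_\beta:\beta\in\cS_l\}$ with $(n'_j)_{j=1}^\infty$ a sequence of positive integers.
\end{mainthm}

\subsection{Nil--Bohr sets and SG sets}
The following notions come from \cite{HK}. A subset of $\NN_0$ is \nb{d} if it contains $\{n\in\NN_0:g^n\Gamma\in U\}$ for some $G,\Gamma,g,U$ as in Theorem \ref{thm:A}. The class is unchanged if $G$ is required to be connected and simply connected. It is also unchanged if $g^n$ is replaced with a polynomial sequence, for a filtration of length $d$, which equals $e$ at $0$ \cite[Lemma 2.14]{Kon}. Thus $\{n:\|n^d\theta\|<1/8\}$ is \nb{d}.

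A set is $\SG_k$ if it contains $\SG_k(n_i)=\{n_\alpha:\alpha\in\cS_k\}$ for some infinite sequence of positive integers. It is $\SG_k^*$ if it meets every $\SG_k$ set. The $\SG_1$ sets are the $\Delta$ sets, that is, those which contain all positive differences of an infinite subset of $\NN$.

\subsection{Nil--Bohr sets vs.\ SG sets}
In this language our results read as follows.

\begin{theorem}\label{thm:main}
For $d,l\geq1$ and $k\geq0$ the following are equivalent:
\begin{enumerate}
\item $k\geq l+\delta(d)$;
\item the intersection of any \nb{d} set with any $\SG_k$ set is $\SG_l$;
\item the intersection of any \nb{d} set with any $\SG_l^*$ set is $\SG_k^*$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:A} and \ref{thm:B} give the equivalence of (1) and (2), and (2) plainly implies (3). Conversely, suppose that $A$ is \nb{d}, $S$ is $\SG_k$ and $A\cap S$ is not $\SG_l$. Then $B=\NN_0\setminus(A\cap S)$ is $\SG_l^*$ and $A\cap B$ misses $S$, so (3) fails.

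The theorem of Cao and Zhao says that a \nb{d} set meets every $\SG_d$ set, and may be viewed as the degenerate case $l=0$. By Theorem \ref{thm:main}, this intersection is a $\Delta$ set when $d\geq4$, but need not be one when $d=2$ or $3$.

For $l\geq1$, the earlier positive results concern only finitely many $\beta$ at a time. They require $k\geq l+4d$ in general \cite[Theorem 5.1]{Kon}, and $k\geq l+d+1$ for polynomials into a torus \cite[Proposition 5.4]{Kon}. On the negative side, Konieczny gave examples of polynomial maps on $\cF$ which rule out $k\leq l+d-2$, and also $k=l+1\geq 3$ for $d=2$ \cite[Examples 5.7 and 5.8]{Kon}. He suggested that the loss $k-l=d$ should be sufficient if the question of Host and Kra has a positive answer, and that it should be necessary \cite[Section 5.3]{Kon}. It turns out to be insufficient for $d=2$, and unnecessary for all $d\geq4$.

Our proof builds on both of these papers. Admissible sequences, ultrafilter limits along residue classes, and perturbations combined by inclusion--exclusion are used in \cite{Kon}. Cao and Zhao encode one set $\alpha\in\cS_k$ as a path in $\{0,1\}^k$ avoiding the origin, and observe that closed paths give rise to a compact subgroup of the Ellis group. Section \ref{sec:walks} extends their encoding to many sets at once. The main new ingredients are the exact way of passing from one set $\alpha_j$ to a later one in Section \ref{sec:model}, and the quadratic obstruction in Section \ref{sec:counter}.

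\subsection*{Notation}
We put $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$, $[n]=\{1,\dots,n\}$ and $\cFe=\cF\cup\{\emptyset\}$. The power set of $L$ is $\cP(L)$, and $\diam\gamma=\max\gamma-\min\gamma$. On $\TT^m$, $\|\cdot\|$ is the distance to $0$ in the supremum metric. Commutators are $[g,h]=ghg^{-1}h^{-1}$, and $H^{\ab}=H/[H,H]$ is written additively. We use the standard fact that a subgroup of a nilpotent group $H$ which maps onto $H^{\ab}$ equals $H$. Statements in \cite{Kon} are numbered as in the arXiv version.

\section{Polynomial maps}\label{sec:poly}

The only property of nilmanifolds that we need is the following one, familiar from the work of Host, Kra and Maass \cite{HKM}.

\begin{definition}
Let an abelian group $Z$ act by homeomorphisms $T^m$ on a compact Hausdorff space $X$. Let $Q\subseteq X^{\{0,1\}^{d+1}}$ be the closure of the set of cubes
\[
\big(T^{m_0+\omega_1m_1+\dots+\omega_{d+1}m_{d+1}}x\big)_{\omega\in\{0,1\}^{d+1}},\qquad x\in X,\ m_i\in Z.
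\]
The system has \emph{order $d$} if any two points of $Q$ which agree outside one vertex are equal.
\end{definition}

Since $Q$ is invariant under the symmetries of the cube, it is enough to test the top vertex.

\subsection{Host--Kra cubes and nilmanifolds}
Let $G_\bullet/\Gamma$ be a nilmanifold of length $d$, as in \cite[Section 2]{Kon}. Thus $G=G_0\supseteq G_1\supseteq\dots\supseteq G_{d+1}=\{e\}$ are connected, simply connected nilpotent Lie groups with $[G_i,G_j]\subseteq G_{i+j}$, and $\Gamma$ is a discrete subgroup with $\Gamma\cap G_i$ cocompact in $G_i$.

Identify $\{0,1\}^n$ with $\cP([n])$. Let $g^{[\gamma]}$ be the cube with entry $g$ at the supersets of $\gamma$ and $e$ elsewhere. The group $\HK^n(G_\bullet)$ is generated by the cubes $g^{[\gamma]}$ with $g\in G_{|\gamma|}$, and $\HK^n(G_\bullet/\Gamma)$ is its image in $(G/\Gamma)^{\{0,1\}^n}$. Order finite sets $\gamma$ according to $\sum_{i\in\gamma}2^i$. We quote four standard facts.

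\begin{enumerate}
\item[(F1)] Each $h\in\HK^n(G_\bullet)$ is uniquely an ordered product $\prod_\gamma g_\gamma^{[\gamma]}$ with $g_\gamma\in G_{|\gamma|}$. Here $g_\gamma$ is a word in the entries $h_\sigma$, $\sigma\subseteq\gamma$ \cite[Fact 2.17]{Kon}.
\item[(F2)] The set $\HK^n(G_\bullet/\Gamma)$ is compact \cite[Lemma 2.20]{Kon}.
\item[(F3)] If $f\colon\cFe\to G$ is polynomial, then $(f(\alpha))_{\alpha\subseteq[n]}\in\HK^n(G_\bullet)$ for all $n$ \cite[Proposition 2.18]{Kon}.
\item[(F4)] Any finite product of maps $\ZZ^s\to G$ of the form $m\mapsto g^{\pi(m)}$, with $g\in G_j$ and $\pi$ an integer polynomial of degree at most $j$, takes $n$-dimensional parallelepipeds to $\HK^n(G_\bullet)$ \cite[Section 6]{GT}.
\end{enumerate}

Two points of $\HK^{d+1}(G_\bullet/\Gamma)$ which agree outside the top vertex are equal. Indeed, their lifts differ on the right by some $h\in\HK^{d+1}(G_\bullet)$ whose entries outside the top vertex lie in $\Gamma$. In the factorisation (F1) of $h$, the last factor is trivial and all other $g_\gamma$ lie in $\Gamma$. So the top entry of $h$ lies in $\Gamma$ too.

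We write $\poly(\cFe\to G_\bullet/\Gamma)$ for the set of projections to $G/\Gamma$ of polynomial maps $\cFe\to G$.

\begin{lemma}\label{lem:system}
Let $\bar f\in\poly(\cFe\to G_\bullet/\Gamma)$ with $\bar f(\emptyset)=e\Gamma$. There are a system $(X,(T^m)_{m\in Z})$ of order $d$, a point $x\in X$, elements $n_i\in Z$ and a continuous map $\phi\colon X\to G/\Gamma$ with $\bar f(\alpha)=\phi(T^{n_\alpha}x)$ for all $\alpha\in\cFe$.
\end{lemma}

\begin{proof}
Take a polynomial lift $f$ with $f(\emptyset)=e$. Define $g_\gamma$ recursively by the ordered products $f(\alpha)=\prod_{\gamma\subseteq\alpha}g_\gamma$. By (F1) and (F3), $g_\gamma\in G_{|\gamma|}$. Let $Z=\bigoplus_{i\in\NN}\ZZ$, with standard basis $(n_i)$, and define $x\in(G/\Gamma)^Z$ by
\[
x(m)=\Big(\prod_\gamma g_\gamma^{\prod_{i\in\gamma}m(i)}\Big)\Gamma .
\]
For each $m$ only finitely many factors are non-trivial. Let $X$ be the closure of the orbit of $x$ under shifts, and let $\phi$ be evaluation at $0$. Then $\phi(T^{n_\alpha}x)=\bar f(\alpha)$. By (F4) and (F2), evaluating a point of $Q$ at any $m\in Z$ gives a point of $\HK^{d+1}(G_\bullet/\Gamma)$. Hence $X$ has order $d$.
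\end{proof}

\subsection{Enveloping semigroups}
Let $E$ be the closure of $\{T^m:m\in Z\}$ in $X^X$. It is a compact semigroup under composition. The maps $\lambda\mapsto\lambda\mu$ ($\mu\in E$) and $\lambda\mapsto T^m\lambda$ are continuous. By the Ellis--Numakura lemma, a non-empty compact Hausdorff semigroup with continuous right translations contains an idempotent \cite[Theorem 2.5]{HS}.

The idea of using cubes to prove that $E$ is nilpotent is due to Donoso \cite{Don}. We give the argument in the form we need.

\begin{lemma}\label{lem:ellis}
Suppose that $X$ has order $d\geq1$.
\begin{enumerate}
\item For any set $I$, every non-empty closed subsemigroup of $E^I$ is a group containing the identity of $E^I$. In particular, $E$ is a group.
\item There are subgroups $E=E_1\supseteq E_2\supseteq\cdots$ with $[E_i,E_j]\subseteq E_{i+j}$ and $E_{d+1}=\{1\}$.
\item If $p=\lim_i T^{s_i}$ and $q=\lim_i T^{-s_i}$ along the same ultrafilter, then $qp\in E_2$.
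\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf E\subseteq E^{\{0,1\}^{d+1}}$ be the closure of the set of all $(T^{m_0+\sum\omega_im_i})_\omega$. It is a semigroup, it is invariant under the symmetries of the cube, and it sends constant cubes $(x,\dots,x)$ into $Q$. For a face $\Phi$, let $\lambda^\Phi$ have entry $\lambda$ on $\Phi$ and $1$ elsewhere. If $\Phi$ has codimension $1$, then $\lambda^\Phi\in\mathbf E$ for all $\lambda\in E$.

(1) Let $v\in E$ be idempotent. The product of the elements $v^{\{\omega_i=1\}}$, $i\in[d+1]$, sends $(x,\dots,x)$ to $(x,vx,\dots,vx)$. Since $(vx,\dots,vx)\in Q$, we get $vx=x$ for all $x$. So the identity is the only idempotent of $E$, and of $E^I$. If $\Lambda\subseteq E^I$ is a closed subsemigroup and $\lambda\in\Lambda$, the compact semigroup $\Lambda\lambda$ therefore contains the identity. Thus every element of $\Lambda$ has a left inverse in $\Lambda$.

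(2) By (1), $\mathbf E$ is a group. For $1\leq i\leq d+1$, let $E_i$ be the group of those $\lambda$ with $\lambda^\Phi\in\mathbf E$ for one, and hence every, face of codimension $i$. Put $E_i=\{1\}$ for $i>d+1$. A face of codimension $i\leq d$ is a disjoint union of two faces of codimension $i+1$, so the groups decrease. The definition of order $d$ gives $E_{d+1}=\{1\}$. The identity $[\lambda^\Phi,\mu^\Psi]=[\lambda,\mu]^{\Phi\cap\Psi}$ proves the commutator inclusion for $i+j\leq d+1$. The remaining cases follow from those with $i+j=d+1$.

(3) The limit of $(T^{(\omega_1-\omega_2)s_i})_\omega$ lies in $\mathbf E$ and has entries $1,p,q,1$ at $\omega_1\omega_2=00,10,01,11$. The element $q^{\{\omega_2=1\}}p^{\{\omega_1=1\}}$ has entries $1,p,q,qp$. Their quotient is $(qp)^{\{\omega_1=\omega_2=1\}}$.
\end{proof}

\section{$\cS_k$-sequences and walks}\label{sec:walks}

A window $(t-k,t]$ contains one integer from each residue class modulo $k$. Given disjoint sets $\alpha_j$, we record for each class which set, if any, contains that integer. When $t$ increases by one, at most one entry of the record changes. We shall construct the sets $\alpha_j$ by prescribing these changes.

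\subsection{Basic definitions}\label{sec:defs}
Fix a group $E$ with a filtration as in Lemma \ref{lem:ellis}(2), a finite set $C$ of \emph{lanes}, and elements $p_c,q_c\in E$ with $q_cp_c\in E_2$ for $c\in C$. Let $L$ be a finite set of \emph{labels}, with $0\notin L$.

A \emph{state} is a map $u\colon C\to L\cup\{0\}$. Lane $c$ is \emph{vacant} if $u(c)=0$, and $\vac$ is the state with all lanes vacant. A \emph{move} changes the entry in one lane $c$ from $a$ to $b\neq a$. Its \emph{value} is the element of $P=E^{\cP(L)}$ whose coordinate at $\beta\subseteq L$ is
\begin{equation}\label{eq:value}
\begin{cases}q_c&\text{if }a\notin\beta,\ b\in\beta,\\ p_c&\text{if }a\in\beta,\ b\notin\beta,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
The value does not depend on the entries in the other lanes. We write $g_{c,a}$ for the value of the \emph{filling move} $0\to a$ in lane $c$, and put $g_{c,0}=1$ and $P_i=E_i^{\cP(L)}$. For $w\in P$ and any set $\beta$, we write $w(\beta)$ for the coordinate at $\beta\cap L$. This is consistent with \eqref{eq:value} when $L$ is enlarged.

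States and moves are the vertices and edges of a directed graph. A \emph{walk} may traverse edges in either direction. Its value is the product, from left to right, of the values of its edges, inverted for those traversed backwards. A \emph{path} is a walk with no backward steps. Note that the move $b\to a$ and the backward traversal of $a\to b$ are different steps, usually with different values.

\begin{definition}
Fix $l\geq 1$ and put $L_j=\{j,\dots,j+l-1\}$. A \emph{$j$-relay} is a walk along which the set of labels present is first $L_j$, then $L_j\cup L_{j+1}$, and finally $L_{j+1}$. The middle stage may be absent. The one or two edges at which the set of labels changes must be traversed forwards.
\end{definition}

Thus in a $j$-relay the label $j+l$ appears no later than the label $j$ disappears.

\subsection{Timed paths}\label{sec:timed}
Now let $E$ be the enveloping semigroup of a system of order $d$, let $(n_i)$ be a sequence in $Z$, and let $C=[k]$. As in \cite{CZ}, put
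\[
s_i=\sum_{\substack{1\leq i'<i\\ i'\equiv i\ (\mathrm{mod}\ k)}}n_{i'},\qquad p_c=\lim_i T^{s_i},\qquad q_c=\lim_i T^{-s_i}.
\]
Both limits are taken along a fixed non-principal ultrafilter containing the residue class of $c$. By Lemma \ref{lem:ellis} we are in the setting of Section \ref{sec:defs}.

Consider a path whose $\nu$-th move is $a_\nu\to b_\nu$ in lane $c_\nu$. A \emph{timing} of it is a choice of positive integers $i_1<i_2<\cdots$ with $i_\nu\equiv c_\nu\pmod k$. The corresponding \emph{timed value} $\tau\in P$ is
\begin{equation}\label{eq:timed}
\tau(\beta)=T^{\sum_\nu(1_\beta(a_\nu)-1_\beta(b_\nu))s_{i_\nu}}.
\end{equation}

\begin{lemma}\label{lem:timed}
Let $\lambda$ be the value of a $j$-relay, $O$ a neighbourhood of $\lambda$ in $P$, and $N\in\NN$. Then some $j$-relay with the same endpoints is a path and has a timing, with all times greater than $N$, whose timed value lies in $O$.
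\end{lemma}

\begin{proof}
For a family $\cA$ of paths, let $\Lambda(\cA)$ be the intersection over all $N$ of the closures of the sets of timed values of paths in $\cA$ with all times greater than $N$. If $\cA$ contains a path consisting of one move, then $\Lambda(\cA)$ contains the value of that move.

If the paths of $\cA$ end where those of $\cB$ begin, then
\begin{equation}\label{eq:concat}
\Lambda(\cA)\Lambda(\cB)\subseteq\Lambda(\cA\cB),
\end{equation}
where $\cA\cB$ is the family of concatenations. Indeed, let $\mu\in\Lambda(\cA)$ and $\mu'\in\Lambda(\cB)$, and let $O'\ni\mu\mu'$ be open. First choose a timed value $\tau$ from $\cA$, with times as large as desired, such that $\tau\mu'\in O'$. Left multiplication by $\tau$ is continuous. So there is a timed value $\tau'$ from $\cB$, with still later times, such that $\tau\tau'\in O'$.

For states $u,u'$ with the same set of labels, let $\cA(u,u')$ be the family of paths from $u$ to $u'$ along which this set stays constant. Suppose that $u\to u'$ is a move of value $\mu$, and let $\mu'$ be the value of the move $u'\to u$. By \eqref{eq:concat} and Lemma \ref{lem:ellis}(1), $\Lambda(\cA(u,u))$ is a group containing $\mu\mu'$. Hence
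\[
\mu^{-1}=\mu'(\mu\mu')^{-1}\in\Lambda(\cA(u',u)).
\]
Apply this to each backward step of the given relay, and multiply using \eqref{eq:concat}.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Robust version}
The next theorem is the optimal form of \cite[Theorem 5.1]{Kon} for $l\geq 1$. In the terminology used there, an \emph{asymptotic $\cS_l$-subsequence} of an $\cS_k$-sequence $\bar f$ is a pointwise limit of maps $\beta\mapsto\bar f(\alpha_\beta)$ with $(\alpha_j)$ being $(l,k)$-admissible. (For $l=k$, the $\alpha_j$ are required in \cite{Kon} to be consecutive progressions of step $k$. Our construction gives such sets in that case.)

\begin{theorem}[\ref{thm:A}, robust version]\label{thm:robust}
Let $d,l\geq1$ and $k\geq l+\delta(d)$. Let $G_\bullet/\Gamma$ be a nilmanifold of length $d$, and let $\bar f\in\poly(\cFe\to G_\bullet/\Gamma)$ with $\bar f(\emptyset)=e\Gamma$. Then for each open $U\ni e\Gamma$ there is an $(l,k)$-admissible sequence with $\bar f(\alpha_\beta)\in U$ for all $\beta\in\cF$. In particular, the constant $e\Gamma$ is an asymptotic $\cS_l$-subsequence of $\bar f$.

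If $k<l+\delta(d)$, the last conclusion fails for some polynomial of degree at most $d$ into a torus.
\end{theorem}

Theorem \ref{thm:A} follows by reducing to connected, simply connected $G$ and taking $\bar f(\alpha)=g^{n_\alpha}\Gamma$, with the lower central series as the filtration.

We also obtain a finitary statement. It adds control of the gaps to the $\mathrm{IP}_r^*$ recurrence of nilrotations established by Bergelson and Leibman \cite{BL}.

\begin{corollary}
Fix $G_\bullet/\Gamma$, $U$, $l$ and $k\geq l+\delta(d)$ as above, and $M\in\NN$. There is $r$ such that for every $\bar f$ as above one can find disjoint non-empty $\alpha_1,\dots,\alpha_M\subseteq[r]$ with the following properties for $\beta\subseteq[M]$: $\bar f(\alpha_\beta)\in U$, and $\alpha_\beta\in\cS_k$ if $\beta\in\cS_l$.
\end{corollary}

\begin{proof}
The maps $\bar f$ in question form a compact set under pointwise convergence \cite[Theorem 2.8]{Kon}. Those for which a given $r$ suffices form an open subset. These subsets increase with $r$, and they cover the whole set by Theorem \ref{thm:robust}.
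\end{proof}

By Lemma \ref{lem:system}, the positive part of Theorem \ref{thm:robust} is a consequence of the following result.

\begin{theorem}\label{thm:dyn}
Let $d,l\geq 1$ and $k\geq l+\delta(d)$. Let $(X,(T^m)_{m\in Z})$ have order $d$, let $U$ be an open neighbourhood of $x\in X$, and let $(n_i)$ be a sequence in $Z$. Then there is an $(l,k)$-admissible sequence with $T^{n_{\alpha_\beta}}x\in U$ for all $\beta\in\cF$.
\end{theorem}

\subsection{Reduction to an algebraic problem}
We derive Theorem \ref{thm:dyn} from a statement about filtered groups, whose proof occupies Section \ref{sec:model}.

\begin{proposition}\label{prop:model}
In the setting of Section \ref{sec:defs}, let $d=1$ or $d\geq4$, and let $C=[k]$ with $k=l+\delta(d)$. For $j\in\NN$ there are states $v_j$ with set of labels $L_j$, and elements $W_j\in E^{\cP(L_j)}$ with $W_j(\emptyset)=1$, such that $W_j^{-1}W_{j+1}$ is the value of a $j$-relay from $v_j$ to $v_{j+1}$.
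\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:dyn}, assuming Proposition \ref{prop:model}]
We may take $k=l+\delta(d)$. Use the elements $p_c,q_c$ of Section \ref{sec:timed}. If $d\in\{2,3\}$, then $E_5=\{1\}$ and $\delta(d)=\delta(4)$, so we apply the proposition with $4$ in place of $d$.

We choose inductively, for each $j$, a timed path which is a $j$-relay from $v_j$ to $v_{j+1}$ and whose times exceed all earlier ones. Let $\sigma_j$ be the product of the first $j-1$ timed values. We maintain the condition
\begin{equation}\label{eq:invariant}
\sigma_j(\beta)W_j(\beta)^{-1}x\in U\qquad\text{for all finite }\beta\subseteq\NN\setminus[l].
\end{equation}
For $j=1$ it holds because $\sigma_1(\beta)=W_1(\beta)=1$. Given \eqref{eq:invariant}, consider the set of those $\tau\in E^{\cP(L_j\cup L_{j+1})}$ for which
\[
\sigma_j(\beta)\tau(\beta)W_{j+1}(\beta)^{-1}x\in U\qquad\text{for all finite }\beta\subseteq\NN\setminus[l].
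\]
Only $\beta\cap[j+l]$ matters here, and each $\sigma_j(\beta)$ is continuous, so this set is open. It contains $W_j^{-1}W_{j+1}$. Lemma \ref{lem:timed} now supplies the $j$-th path.

Concatenate these paths, and let $u_t$ be the state reached after all moves with time at most $t$. For $a>l$ put
\[
\alpha'_a=\{t\in\NN: u_t\text{ has label $a$ in the lane congruent to }t\}.
\]
These sets are finite, non-empty and disjoint. If $a$ enters a lane at time $i$ and next leaves it at time $i'$, this contributes $i,i+k,\dots,i'-k$ to $\alpha'_a$, and $s_{i'}-s_i$ to $n_{\alpha'_a}$. Hence for $j>\max\beta$ we have $\sigma_j(\beta)=T^{n_{\alpha'_\beta}}$ by \eqref{eq:timed}, while $W_j(\beta)=1$. So \eqref{eq:invariant} gives $T^{n_{\alpha'_\beta}}x\in U$.

A lane changes only at times in its own residue class. Therefore the set of $t$ for which $a$ is present in $u_t$ is $I_a=\alpha'_a+\{0,\dots,k-1\}$. By the definition of a relay, $I_a$ is an interval, and so is $I_a\cup I_b$ whenever $a<b\leq a+l$. Consequently, for $\beta\in\cS_l$ disjoint from $[l]$, the set $\alpha'_\beta+\{0,\dots,k-1\}$ is an interval. This means that $\alpha'_\beta\in\cS_k$. The sets $\alpha_j=\alpha'_{j+l}$ are as required.
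\end{proof}

\subsection{Counterexamples}\label{sec:counter}
We first work with polynomials on $\cFe$, and then pass to the integers.

\begin{proposition}\label{prop:counter}
Let $d,l\geq1$ and $k=l+\delta(d)-1$. There are $m,M\in\NN$ and a map
\[
f\colon\cFe\to(\ZZ/4\ZZ)^m,\qquad f(\alpha)=\sum_{\gamma\subseteq\alpha}a_\gamma,
\]
where $a_\gamma=0$ unless $1\leq|\gamma|\leq d$ and $\diam\gamma\leq k$, with the following property. For every $(l,k)$-admissible sequence there is a non-empty interval $\beta\subseteq[M]$ with $f(\alpha_\beta)\neq0$.
\end{proposition}

Regard $f$ as a map into $(\frac14\ZZ/\ZZ)^m\subseteq\TT^m$. It is a polynomial of degree at most $d$ \cite[Proposition 2.16]{Kon} and takes finitely many values. An admissible sequence remains admissible when $k$ is increased. So the proposition implies the negative part of Theorem \ref{thm:robust}.

\begin{proof}
If $k=0$ there are no admissible sequences, so let $k\geq1$. We begin with some observations on an arbitrary admissible sequence $(\alpha_j)$. Put
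\[
J(t)=\{j:\alpha_j\cap(t-k,t]\neq\emptyset\},\qquad I_j=\{t:j\in J(t)\}=[\min\alpha_j,\max\alpha_j+k).
\]
Clearly $|J(t)|\leq k$. Let $t_*=\min_j\max\alpha_j+k$, and call $j$ \emph{early} if $\min\alpha_j<t_*$. All early indices belong to $J(t_*-1)$, so there are at most $k$ of them. Moreover,
\begin{equation}\label{eq:consecutive}
J(t)\text{ contains $l$ consecutive integers whenever }t\geq t_*.
\end{equation}
To see this, take $j<j'$ with $\max\alpha_j\leq t-k$ and $\min\alpha_{j'}>t$, and put $\beta=[j,j']\setminus J(t)$. The set $\alpha_\beta$ misses $(t-k,t]$ and has elements on both sides of it. Hence $\alpha_\beta\notin\cS_k$ and $\beta\notin\cS_l$, which proves \eqref{eq:consecutive}.

\smallskip
\emph{Case 1: $d\notin\{2,3\}$, so that $k=l+d-2$.} We use the polynomial of \cite[Example 5.7]{Kon}. Let $a_\gamma=2\in\ZZ/4\ZZ$ for all $\gamma$ with $1\leq|\gamma|\leq d$ and $\diam\gamma\leq k$, and let $M=k+1$. Choose $j\leq M$ which is not early. If $\emptyset\neq\gamma\subseteq\alpha_j$ and $\diam\gamma\leq k$, then \eqref{eq:consecutive} at $t=\max\gamma$ gives $|\gamma|\leq(k+1)-(l-1)=d$. Grouping these sets $\gamma$ by their least element, we find
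\[
f(\alpha_j)=2\sum_{i\in\alpha_j}2^{|\alpha_j\cap(i,i+k]|}=2\quad\text{in }\ZZ/4\ZZ,
\]
because the exponent vanishes only for $i=\max\alpha_j$.

\smallskip
\emph{Case 2: $d\in\{2,3\}$, so that $k=l+2$.} As in \cite[Example 5.8]{Kon}, we examine the cross term of a quadratic polynomial on two overlapping sets. Let $e_i$ be the standard basis vector of $\ZZ^k$ indexed by the residue of $i$ modulo $k$. Define $f(\alpha)$ to be the reduction modulo $4$ of
\[
\Big(\sum_{\substack{i,i'\in\alpha\\ 0<i'-i<k}}e_i\wedge e_{i'},\ \ |\{i\in\alpha:i+k\in\alpha\}|\Big)\in{\textstyle\bigwedge^2}\ZZ^k\times\ZZ,
\]
and let $M=(k+1)2^{k+1}l$.

There is a run of $2^{k+1}$ consecutive multiples of $l$ in $[M]$, none of which is early. We claim that for two of them, $a$ and $b$, the intervals $I_a$ and $I_b$ \emph{cross}: their union is an interval, but neither contains the other. Suppose not. Each $I_j\cup I_{j+l}$ is an interval, since $\{j,j+l\}\in\cS_l$. Moving along the run, we see that a maximal interval of the run contains all the others. Remove it and repeat the argument with the longer of the two remaining runs. This yields $k+1$ nested intervals, contrary to $|J(t)|\leq k$.

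Fix a crossing pair. If $a<b$, say, then
\[
f(\alpha_{[a,b]})-f(\alpha_{(a,b]})-f(\alpha_{[a,b)})+f(\alpha_{(a,b)})=\sum_{i\in\alpha_a,\ i'\in\alpha_b}a_{\{i,i'\}}.
\]
So it suffices to show that this cross term is non-zero. It is symmetric in $a$ and $b$, so we now name them in such a way that $I_a$ begins first. Put $t_0=\min\alpha_b$ and $t_1=\max\alpha_a+k$; then $t_0\leq t_1$. If $t_0=t_1$, the second component of the cross term is $1$. Assume from now on that $t_0<t_1$.

Let $x(t)$ and $y(t)$ be the sets of residues of $\alpha_a\cap(t-k,t]$ and $\alpha_b\cap(t-k,t]$, identified with their indicator vectors in $\ZZ^k$. For $t_0\leq t<t_1$ they are disjoint and non-empty. By \eqref{eq:consecutive}, $J(t)$ has at least $l-1$ members not divisible by $l$, so
\begin{equation}\label{eq:three}
|x(t)|+|y(t)|\leq3\qquad(t_0\leq t<t_1).
\end{equation}
We have $y(t)-y(t-1)=(1_{\alpha_b}(t)-1_{\alpha_b}(t-k))e_t$. Hence the first component of the cross term is the reduction of
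\[
\xi=\sum_{i\in\alpha_b}\big(x(i)-x(i+k)\big)\wedge e_i=\sum_{t_0\leq t<t_1}x(t)\wedge\big(y(t)-y(t-1)\big).
\]

The term $t=t_0$ is $x(t_0)\wedge e_{j_0}$, where $y(t_0)=\{j_0\}$. Afterwards, by \eqref{eq:three}, $y$ alternately gains and loses a residue. While $|y|=2$, the set $x$ is a singleton $\{i\}$. It cannot change during this period, since only one residue is updated at each step. At the time $t$ of the next loss we may replace $x(t)$ with $x(t-1)$ in the sum, as $e_t\wedge e_t=0$. Thus a gain and the following loss, which together change $y$ from $\{j\}$ to $\{j'\}$, contribute
\begin{equation}\label{eq:pair}
e_i\wedge(e_{j'}-e_j),\qquad\text{where } i\notin\{j,j'\}.
\end{equation}
Let $\{j_1\}$ be the last singleton value of $y$ before $t_1$. There remain $\varepsilon\in\{0,1\}$ unmatched gains. Such a gain contributes $e_{i_1}\wedge e_{j_2}$, with $i_1,j_1,j_2$ distinct residues.

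Consider the homomorphisms $\pi\colon\bigwedge^2\ZZ^k\to\ZZ/2\ZZ$ and $\partial\colon\bigwedge^2\ZZ^k\to\ZZ^k$ given, for distinct residues $i,j$, by $\pi(e_i\wedge e_j)=1$ and $\partial(e_i\wedge e_j)=e_j-e_i$. The terms \eqref{eq:pair} vanish under $\pi$ and telescope under $\partial$. Therefore
\[
\pi(\xi)=|x(t_0)|+\varepsilon,\qquad \partial\xi=(|x(t_0)|-1)e_{j_0}-x(t_0)+e_{j_1}+\varepsilon(e_{j_2}-e_{i_1}).
\]
If $\pi(\xi)=0$, then $(|x(t_0)|,\varepsilon)$ is $(2,0)$ or $(1,1)$. In the first case the coefficient of $e_{j_0}$ in $\partial\xi$ is $1$ or $2$. In the second case the coefficient of $e_{i_1}$ is $-1$ or $-2$. So $\xi$ is never divisible by $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may assume that $k=l+\delta(d)-1$. Take $f$ from Proposition \ref{prop:counter}, viewed as a map into $\TT^m$, and represent each $a_\gamma$ by a vector in $\{0,\frac14,\frac12,\frac34\}^m$. Let $R$ be a large multiple of $4\cdot d!$, and put $N_i=(d+1)^i$ and $n_i=R^{N_i}$.

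For a multiset $\nu$ of $d$ positive integers, let $N_\nu=\sum_{i\in\nu}N_i$. These numbers are pairwise distinct. We have
\[
n_\alpha^d=\sum_{\operatorname{supp}\nu\subseteq\alpha}b_\nu R^{N_\nu},
\]
where the multinomial coefficients $b_\nu$ divide $d!$. For each $\gamma$ with $a_\gamma\neq0$, choose a multiset $\mu(\gamma)$ of size $d$ with support $\gamma$, and set
\[
\theta=\sum_\gamma\frac{a_\gamma}{b_{\mu(\gamma)}}R^{-N_{\mu(\gamma)}}.
\]

Expand $n_\alpha^d\theta$ as a sum over pairs $(\nu,\gamma)$. The terms with $N_\nu>N_{\mu(\gamma)}$ are integer vectors. The terms with $N_\nu=N_{\mu(\gamma)}$ add up to $f(\alpha)$. If $N_\nu<N_{\mu(\gamma)}$, let $j$ be the largest integer with different multiplicities in $\nu$ and $\mu(\gamma)$. Then $j\in\gamma$, and
\[
N_{\mu(\gamma)}-N_\nu\geq(d+1)^j-d(d+1)^{j-1}\geq j\geq\min\gamma.
\]
For a fixed $\gamma$, these last terms therefore contribute at most $2\cdot d!\,R^{-\min\gamma}$. At most $2^k$ of the sets $\gamma$ have a given minimum. So for large $R$,
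\[
\|n_\alpha^d\theta-f(\alpha)\|\leq\frac{2^{k+1}d!}{R-1}<\frac18\qquad\text{for all }\alpha\in\cF.
\]
In particular, $\|n_\alpha^d\theta\|<1/8$ forces $f(\alpha)=0$.

Suppose that the set in the theorem contains $\SG_l(n'_j)$, and write $n'_j=n_{\alpha_j}$. Each sum $n'_1+\dots+n'_j$ has only the digits $0$ and $1$ in base $R$. By induction on $j$, the sets $\alpha_j$ are pairwise disjoint. Uniqueness of digits then shows that $\alpha_\beta\in\cS_k$ and $f(\alpha_\beta)=0$ for all $\beta\in\cS_l$. This contradicts Proposition \ref{prop:counter}.
\end{proof}

\section{Model problem}\label{sec:model}

It remains to prove Proposition \ref{prop:model}. We work in the setting of Section \ref{sec:defs}.

If $d=1$, then $E$ is abelian, $p_c=q_c^{-1}$ and $k=l$. Let $v_j$ have each label $a\in L_j$ in the lane $c(a)\equiv a\pmod l$, and put $W_j=\prod_{a\in L_j}g_{c(a),a}$. The single move $j\to j+l$ is the required relay.

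From now on $d\geq4$. We first study how the value of a walk can be changed by inserting closed walks. We then use this twice: to replace one label with another, and to prepare the remaining labels for that replacement.

\subsection{Loops}
An \emph{elementary loop} $\rho$ is one of the following sequences of steps. It can be performed from any state in which its one or two lanes are vacant, and it returns to that state.
\begin{itemize}
\item The \emph{lane loop} $(c;a,b)$, for $a\in L$ and $b\in L\cup\{0\}$ with $b\neq a$. Make the moves $0\to a\to b$ in lane $c$ and then, if $b\neq0$, traverse $0\to b$ backwards. Its value at $\beta$ is $q_cp_c$ if $a\in\beta$ and $b\notin\beta$, and is $1$ otherwise.
\item The \emph{square loop} $(c,a;c',b)$, for $c\neq c'$ and $a,b\in L$. Fill $c$ with $a$, fill $c'$ with $b$, and then undo the first and the second filling by backward steps. Its value is $[g_{c,a},g_{c',b}]$.
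\end{itemize}
In both cases the value lies in $P_2$. Call a state \emph{full} if all labels in $L$ are present. When $|L|=1$ we identify states with subsets of $C$, so that the full states are the non-empty sets.

\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item The fundamental group of the graph of all states is normally generated by the elementary loops.
\item If $|C|>|L|$, the subgraph spanned by the full states is connected.
\item If $|L|=1$, the fundamental group of this subgraph is normally generated by the elementary loops performed from non-empty states.
\end{enumerate}
\end{lemma}

\begin{proof}
Lane loops allow us to replace any move with a walk that uses only filling moves in the same lane. The filling moves form the $1$-skeleton of a product of $|C|$ stars. This cube complex is contractible and its $2$-cells are the square loops, which proves (1). For (3), use instead the union of the faces $\{x_c=1\}$ of $[0,1]^C$. It is star-shaped about $(1,\dots,1)$, and its cells are exactly the faces not containing the origin.

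For (2), first erase repeated labels, so that each label occupies one lane. A label can be transferred to a vacant lane by filling that lane and then vacating the old one. Since a vacant lane exists, such transfers connect any two injections $L\to C$.
\end{proof}

Let $H\leq P$ be the group of values of closed walks at $\vac$. Suppose that a closed walk at $u$ has value $r$, and that $y$ is the value of a walk from $\vac$ to $u$. Then $yry^{-1}\in H$, and its image in $H^{\ab}$ does not depend on $y$. We call this image the \emph{class} of the closed walk. The class of the elementary loop $\rho$ performed from $u$ is denoted by $\cls{\rho,u}$. By Lemma \ref{lem:graph}(1), these classes generate $H^{\ab}$, and $H\subseteq P_2$.

\subsection{Perturbations}
The class $\cls{\rho,u}$ depends polynomially on $u$, in the following sense.

\begin{lemma}\label{lem:diff}
Let $\rho$ be an elementary loop of value $r$ whose lanes are vacant in $u$, and let $y$ be the value of a walk from $\vac$ to $u$. Let $c_1,\dots,c_m$ be distinct lanes not used by $\rho$, and let $b_1,\dots,b_m\in L$. For $S\subseteq[m]$, let $u^S$ be obtained from $u$ by putting $b_i$ in lane $c_i$ for each $i\in S$. Put $h_i=g_{c_i,u(c_i)}^{-1}g_{c_i,b_i}$. Then
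\[
y\,[h_1,[h_2,\dots,[h_m,r]\dots]]\,y^{-1}
\]
belongs to $H\cap P_{m+2}$, and its image in $H^{\ab}$ is $\sum_{S\subseteq[m]}(-1)^{m-|S|}\cls{\rho,u^S}$.
\end{lemma}

\begin{proof}
The element lies in $P_{m+2}$ because $r\in P_2$. The rest follows by induction on $m$, the case $m=0$ being the definition. Indeed, with $z=[h_2,\dots,[h_m,r]\dots]$ we have
\[
y[h_1,z]y^{-1}=(yh_1)z(yh_1)^{-1}\cdot(yzy^{-1})^{-1},
\]
and $yh_1$ is the value of a walk from $\vac$ to $u^{\{1\}}$.
\end{proof}

\begin{corollary}\label{cor:fill}
Let $\psi$ be a homomorphism from $H$ to an abelian group which vanishes on $H\cap P_{m+2}$. Let $L'\subseteq L$, and let $\rho$ be an elementary loop which leaves at least $m+|L'|-1$ lanes unused. If $\psi\cls{\rho,u}=0$ whenever all labels of $L'$ are present in $u$, then $\psi\cls{\rho,u}=0$ for all $u$.
\end{corollary}

\begin{proof}
We use induction on the number of labels of $L'$ missing from $u$. Let $b$ be one of them. Reserve one lane for each label of $L'$ that is present. There remain $m$ lanes which are neither reserved nor used by $\rho$. Apply Lemma \ref{lem:diff} to these lanes, with all $b_i=b$. The alternating sum is annihilated by $\psi$, and each $u^S$ with $S\neq\emptyset$ misses fewer labels of $L'$ than $u$ does.
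\end{proof}

\begin{lemma}\label{lem:normal}
Suppose that $|C|\geq|L|+d-2$. There is a subgroup $H^+\leq H$ containing $[H,H]$ with the following property. If $u$ is full and $y$ is the value of any walk from $\vac$ to $u$, then the values of closed walks at $u$ through full states form the group $y^{-1}H^+y$.
\end{lemma}

\begin{proof}
Define $H^+$ by the stated property for one choice of $u$ and $y$. By Lemma \ref{lem:graph}(2), other choices lead to conjugates of $H^+$ in $H$. So it suffices to prove that $H^+\supseteq[H,H]$, which makes $H^+$ normal.

The group $H_0=H\cap P_{d-1}$ is central in $H$, since $H\subseteq P_2$. Let $\psi$ be the quotient map from $H$ to $H/H^+H_0[H,H]$. An elementary loop performed from a full state $u$ passes only through full states, so $\psi\cls{\rho,u}=0$ for such $u$. Every elementary loop leaves at least $|L|+d-4$ lanes unused. Corollary \ref{cor:fill}, with $L'=L$ and $m=d-3$, gives $\psi=0$.

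Since $H$ is nilpotent, it follows that $H=H^+H_0$. As $H_0$ is central, we conclude that $[H,H]=[H^+,H^+]\subseteq H^+$.
\end{proof}

\subsection{Replacing a label}

\begin{proposition}\label{prop:replace}
Let $C=[d]$ and $L=\{a,b\}$. Let $\cR_a$, $\cR_{ab}$ and $\cR_b$ be the sets of states whose set of labels is $\{a\}$, $\{a,b\}$ and $\{b\}$, respectively. There is a walk of value $g_{1,a}^{-1}g_{1,b}$ from $(a,0,\dots,0)$ to $(b,0,\dots,0)$ which consists of a walk in $\cR_a$, a forward move, a walk in $\cR_{ab}$, a forward move, and a walk in $\cR_b$.
\end{proposition}

\begin{proof}
We omit the coordinate $\beta=\emptyset$, at which all values are trivial, and list the others in the order $\{a\},\{b\},\{a,b\}$. Let $K\leq E$ be the analogue of $H$ for a single label on the same lanes. In this proof $\rho$ denotes a one-label elementary loop, and $\cls{\rho,z}\in K^{\ab}$ is its class when performed from $z\subseteq C$.

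For each $\beta$, the projection $u\mapsto u^{-1}(\beta)$ turns a walk into a one-label walk, whose value is the $\beta$-coordinate of the original value. Hence $H\subseteq K^3$, and each closed walk has a \emph{triple} of classes in $(K^{\ab})^3$.

Consider a state in which $a$ and $b$ occupy the sets of lanes $z_a$ and $z_b$, and the lanes of $\rho$ are vacant. There are closed walks from this state which alter only the lanes of $\rho$ and have the triples
\begin{gather}
\big(\cls{\rho,z_a},\,0,\,\cls{\rho,z_a\cup z_b}\big),\qquad\big(0,\,\cls{\rho,z_b},\,\cls{\rho,z_a\cup z_b}\big),\label{eq:pure}\\
\big(0,\,0,\,\cls{\rho,z_a\cup z_b}\big).\label{eq:mixed}
\end{gather}
For \eqref{eq:pure}, perform $\rho$ with the label $a$ or with the label $b$. For \eqref{eq:mixed}, if $\rho$ is the square loop in lanes $c,c'$, use $(c,a;c',b)$. If $\rho$ is the lane loop in lane $c$, use $(c;a,0)$ followed by $(c;a,b)$ traversed backwards.

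These triples generate $(K^{\ab})^3$. Since $K^3$ is nilpotent, $H=K^3$. By Lemma \ref{lem:normal},
\begin{equation}\label{eq:kernel}
\ker\big(H\to(K^{\ab})^3\big)=[H,H]\subseteq H^+.
\end{equation}

Let $V\leq K^{\ab}$ be generated by the classes $\cls{\rho,z}$ with $z\neq\emptyset$. By Lemma \ref{lem:graph}(3), $V$ contains the class of every closed one-label walk which avoids $\emptyset$. It also contains the class of the lane loop $\emptyset\to\{1\}\to\emptyset$. This follows from Corollary \ref{cor:fill} for one label, with $m=d-1$ and $\psi\colon K\to K^{\ab}/V$.

Let $V'\leq(K^{\ab})^3$ be generated by the triples of the closed walks which stay in one of $\cR_a$, $\cR_{ab}$, $\cR_b$. We claim that $V^3\subseteq V'$. Let $v=\cls{\rho,z}$ with $z\neq\emptyset$. Using \eqref{eq:pure} in $\cR_a$ and in $\cR_b$, we get $(v,0,v),(0,v,v)\in V'$. It remains to show that $(0,0,v)\in V'$.
\begin{itemize}
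\item If $|z|\geq2$, split $z$ into non-empty sets $z_a,z_b$ and use \eqref{eq:mixed}.
\item If $|z|=1$, choose a lane $c''\notin z$ which is not used by $\rho$. This is possible since $d\geq4$. Put $v'=\cls{\rho,z\cup\{c''\}}$. Then \eqref{eq:pure} with $z_a=z$ and $z_b=\{c''\}$ gives $(v,0,v')\in V'$, and the previous case gives $(0,0,v')\in V'$. So $(v,0,0)\in V'$, and hence $(0,0,v)\in V'$.
\end{itemize}

Now take the following path, in which only the first three lanes are used:
\[
a00\to aa0\to0a0\to ba0\to bab\to0ab\to aab\to a0b\to00b\to b0b\to b00.
\]
It has the required shape. Close it up at $\vac$ by preceding it with the move $000\to a00$ and following it with the backward traversal of $000\to b00$. Each of the three projections of this closed walk begins with $\emptyset\to\{1\}$ and continues with a closed walk at $\{1\}$ which avoids $\emptyset$. It ends with either the move $\{1\}\to\emptyset$ or the backward traversal of $\emptyset\to\{1\}$. So the triple of the closed walk lies in $V^3\subseteq V'$.

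Each of $\cR_a$, $\cR_{ab}$, $\cR_b$ is connected by Lemma \ref{lem:graph}(2). We can therefore insert closed walks lying in these three sets so that the triple becomes zero. By \eqref{eq:kernel}, the resulting closed walk has a value $h\in H^+$. Let $y$ be the value of its initial segment up to the first visit to $ba0$. By Lemma \ref{lem:normal}, we can insert at that point a closed walk in $\cR_{ab}$ of value $y^{-1}h^{-1}y$. The total value is then $1$. Removing the first and the last step leaves a walk of the required shape and of value $g_{1,a}^{-1}g_{1,b}$.
\end{proof}

\subsection{Preparing a label}
In this subsection $L=[l]$ and $C=[k]$ with $k=l+d-1$, so Lemma \ref{lem:normal} applies. Proposition \ref{prop:replace} multiplies the accumulated value on the right by $g_{1,a}^{-1}g_{1,b}$. This amounts to renaming $a$ as $b$, provided that the accumulated value depends on $a$ only through a final factor $g_{1,a}$. We now show how to bring it into this form.

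\begin{lemma}\label{lem:split}
Fix $a\in L$. Let $H^-\leq H$ be the group of values of closed walks at $\vac$ in which $a$ never appears. If $h\in H$ and $h(\{a\})=1$, then $h\in H^+H^-$.
\end{lemma}

\begin{proof}
Let $\psi$ be the quotient map from $H$ to the abelian group $H/H^+H^-$. We have $\psi\cls{\rho,u}=0$ whenever $u$ is full. We apply Corollary \ref{cor:fill} twice with $m=d-1$, which is allowed since $P_{d+1}=\{1\}$.

A lane loop leaves $l+d-2$ lanes unused. Taking $L'=L$, we get
\begin{equation}\label{eq:lane}
\psi\cls{\rho,u}=0\quad\text{for all lane loops $\rho$ and all }u.
\end{equation}
A square loop $\rho$ leaves $l+d-3$ lanes unused. Suppose that neither of its labels is $a$, and take $L'=L\setminus\{a\}$. A state $u$ containing all labels of $L'$ is either full or does not contain $a$. In the latter case $\cls{\rho,u}$ is represented by an element of $H^-$. Hence
\begin{equation}\label{eq:square}
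\psi\cls{\rho,u}=0\quad\text{for all square loops $\rho$ not using $a$ and all }u.
\end{equation}

For $n\geq2$, distinct lanes $c_1,\dots,c_n$ and labels $a_1,\dots,a_n$, consider
\[
\zeta=[g_{c_1,a_1},[g_{c_2,a_2},\dots,[g_{c_{n-1},a_{n-1}},g_{c_n,a_n}]\dots]],\qquad\kappa=\{a_1,\dots,a_n\}.
\]
The coordinate $\zeta(\beta)$ is the corresponding commutator of $q_{c_1},\dots,q_{c_n}$ if $\kappa\subseteq\beta$, and is $1$ otherwise. Thus $\zeta$ depends on the labels only through the set $\kappa$.

Let $\rho$ be the square loop given by the innermost commutator. By Lemma \ref{lem:diff} at the state $\vac$, we have $\zeta\in H$, and its image in $H^{\ab}$ is an alternating sum of classes of $\rho$. Inverting these relations, we see that for any square loop $\rho$ the class $\cls{\rho,u}$ is a sum of images of such elements $\zeta$. There is one term for each set of lanes occupied in $u$, and the empty set contributes the value of $\rho$.

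We claim that
\begin{equation}\label{eq:zeta}
\psi(\zeta)=0\quad\text{unless }\kappa=\{a\}.
\end{equation}
Let $\kappa\neq\{a\}$. If $a\notin\kappa$, use \eqref{eq:square}. If $a\in\kappa$ and $n\geq3$, choose the labels anew so that $a_1=a$ and $\{a_2,\dots,a_n\}=\kappa\setminus\{a\}$. This does not change $\zeta$, and \eqref{eq:square} applies again. Finally, let $n=2$, so that $\zeta$ is the value of a square loop $\rho$. Since $k-2\geq l$, we can perform $\rho$ from a full state $u$, and then $\psi\cls{\rho,u}=0$. In the expansion of $\cls{\rho,u}$, all the other terms have $n\geq3$ and a set of labels containing $\kappa$. They are annihilated by $\psi$, and hence so is $\zeta$.

Define an endomorphism $\eta$ of $P$ by $(\eta w)(\beta)=w(\beta\cap\{a\})$. On values of walks it has the effect of erasing all labels other than $a$, so $\eta(H)\subseteq H$. It takes the class of a lane loop to the class of a lane loop or to $0$. It fixes $\zeta$ if $\kappa=\{a\}$, and sends $\zeta$ to $1$ otherwise. The lane loops and the elements $\zeta$ generate $H^{\ab}$, so \eqref{eq:lane} and \eqref{eq:zeta} give $\psi\circ\eta=\psi$. If $h(\{a\})=1$, then $\eta h=1$, and therefore $\psi(h)=0$.
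\end{proof}

\begin{proposition}\label{prop:prepare}
There are states $u_a$ and elements $w_a\in P$, for $a\in L$, such that:
\begin{enumerate}
\item in $u_a$ each label occupies exactly one lane, and $a$ occupies lane $1$;
\item $w_a=y_ag_{1,a}$, where $y_a$ is the value of a walk in which $a$ never appears;
\item for all $a,a'\in L$, some walk through full states from $u_a$ to $u_{a'}$ has value $w_a^{-1}w_{a'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u$ have each label $b$ in lane $b+1$, with all other lanes vacant. Bringing in the labels one at a time through lane $1$, we obtain a walk from $\vac$ to $u$ of value
\[
w=\prod_{b=1}^l g_{1,b}\,g_{b+1,b}\,g_{1,b}^{-1}.
\]
Fix $a$. Starting from $u$, fill lane $1$ with $a$, and then vacate lane $a+1$ by a backward step. This walk passes through full states and ends at a state $u_a$ satisfying (1). The value accumulated from $\vac$ is $w'=wg_{1,a}g_{a+1,a}^{-1}$, and $w'(\{a\})=q_1$.

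We can also reach $u_a$ from $\vac$ by filling the occupied lanes directly, with lane $1$ last. This walk has value $yg_{1,a}$, where $y$ is the value of a walk without $a$. The element $h=w'(yg_{1,a})^{-1}$ lies in $H$, and $h(\{a\})=1$. By Lemma \ref{lem:split}, $h=h^+h^-$ with $h^\pm\in H^\pm$. Put
\[
w_a=(h^+)^{-1}w'=(h^-y)\,g_{1,a},
\]
so that (2) holds.

By Lemma \ref{lem:normal}, $w'^{-1}w_a=w'^{-1}(h^+)^{-1}w'$ is the value of a closed walk at $u_a$ through full states. Hence $w^{-1}w_a$ is the value of a walk through full states from $u$ to $u_a$. Neither $u$ nor $w$ depends on $a$, so (3) follows.
\end{proof}

\subsection{Final step}
We now prove Proposition \ref{prop:model} for $d\geq4$. For a state or an element of $P$ with labels in $[l]$, let the superscript $(j)$ mean that each label is renamed as the member of $L_j$ congruent to it modulo $l$. Given $j$, take $a\in[l]$ with $a\equiv j\pmod l$, and put
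\[
v_j=u_a^{(j)},\qquad W_j=w_a^{(j)}=y_a^{(j)}g_{1,j}.
\]
Then $W_j(\emptyset)=1$, since this is so for the value of every move.

In $v_j$ the label $j$ occupies lane $1$, and $k-l=d-1$ lanes are vacant. Apply Proposition \ref{prop:replace} in these $d$ lanes to the labels $j$ and $j+l$, leaving the other $l-1$ lanes untouched. This gives a $j$-relay from $u_a^{(j)}$ to $u_a^{(j+1)}$ of value $g_{1,j}^{-1}g_{1,j+l}$. Since $y_a$ does not involve $a$, we have $y_a^{(j)}=y_a^{(j+1)}$. So this value equals $W_j^{-1}w_a^{(j+1)}$.

Let $a'\in[l]$ be congruent to $j+1$. Continue with the walk from $u_a^{(j+1)}$ to $u_{a'}^{(j+1)}=v_{j+1}$ provided by Proposition \ref{prop:prepare}(3). Its set of labels is constantly $L_{j+1}$, and its value is $(w_a^{(j+1)})^{-1}W_{j+1}$. The concatenation is a $j$-relay from $v_j$ to $v_{j+1}$ of value $W_j^{-1}W_{j+1}$. This proves Proposition \ref{prop:model}, and with it Theorems \ref{thm:dyn}, \ref{thm:robust} and \ref{thm:A}. \qed

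\end{document}
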